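# SIMULTANEOUS UNBIASED LIKELIHOOD ESTIMATION FOR GENERAL ELLIPTIC DIFFUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

We construct an unbiased estimator of the likelihood function of a discretely observed diffusion which is a.s. continuous in the parameter, lies between two positive constants, and is computed in a.s. finite time. It applies to every nonexplosive elliptic diffusion, in any dimension and on any domain, with locally Hölder diffusion matrix and locally bounded drift. Neither a transformation to unit volatility nor a growth condition is needed. The expected cost is finite under a moment condition, and we show that some such condition is unavoidable. We also obtain an unbiased estimator of the log-likelihood. For datasize $n\to\infty$, it yields parameter estimates with efficiency arbitrarily close to one at cost $\mathcal O(n)$.

**1. Introduction.** We consider Monte Carlo maximum likelihood for the model

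$$dV_s=b(V_s;\theta)\,ds+\sigma(V_s;\theta)\,dB_s,\qquad V_s\in\mathcal V,\tag{1}$$

where $\mathcal V\subseteq\mathbf R^d$ is open and connected, and $\theta$ ranges over a compact set $\Theta\subset\mathbf R^{d'}$. Exact observations at times $t_0<\dots<t_n$ give the likelihood

$$\mathfrak L_n(\theta)=\prod_{i=1}^nL_i(\theta),\qquad L_i(\theta)=p_{t_i-t_{i-1}}(V_{t_{i-1}},V_{t_i};\theta),$$

where the transition density $p_t$ is rarely available. Write $L(\theta)=p_t(v,w;\theta)$ for a typical factor. To maximize an estimate of $\mathfrak L_n$, one wants a random function $L(\Xi,\cdot)$ which has mean $L(\cdot)$ and is continuous and bounded, with the same random element $\Xi$ serving for all $\theta$.

Beskos, Papaspiliopoulos and Roberts [6, Theorem 1], building on [7], constructed such a function for a class of scalar diffusions. They transform (1) to unit volatility, and require a functional of the new drift to be bounded below, and bounded above on half-lines. Their asymptotic normality results apply when $\sigma$ does not involve $\theta$. Their estimate of the true parameter has a centered Gaussian limit when the number $N$ of Monte Carlo samples satisfies $N/n^{1/2}\to\infty$. The upper bound on the drift functional was removed for the purpose of simulation in [5], and the likelihood method was adapted to Wright–Fisher diffusions in [14].

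Most multivariate models cannot be transformed to unit volatility [1]. For them, parametrix methods [2, 4] and continuous-time importance sampling [13] give unbiased density estimates. These can be negative, and there is no generic way to correct this [15]. Blanchet and Zhang [10] gave an exact sampler with infinite expected cost. The closest recent work is that of Blanchet, Jin and Liu [9]. They sample diffusions and their bridges exactly, at finite expected cost, when the coefficients are uniformly elliptic on $\mathbf R^d$ and bounded with bounded continuous first derivatives. Their acceptance coins provide bounded nonnegative estimates of the density for one model at a time.

We prove the conclusions of [6, Theorem 1] under local assumptions and nonexplosion alone, and add strict positivity and smoothness in $\theta$. Even for fixed $\theta$, this covers unbounded coefficients, Hölder volatility and degeneracy at the boundary, all of which lie outside [9]. Our finite expected cost result includes polynomial-type models and the Heston model under the strict Feller condition.

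The construction has two parts. The first is a parametrix built from a compactly supported subsolution, so that every term of the expansion is nonnegative and local. It gives a rejection sampler for (1). The second replaces each accept–reject decision by a smooth weighting of both outcomes, which preserves the mean and rarely requires both to be followed.

Several ingredients have precedents. Levi functions with nonnegative kernels occur in random walk methods for elliptic equations [12]. Averaging over discrete decisions is used in [3, 11], randomized truncation in [18, 20], and Gaussian bridge sampling of parametrix terms in [9].

Section 2 states the main results. Section 3 treats the Monte Carlo MLE for fixed data, Section 4 gives examples and a lower bound, and Section 5 lets $n\to\infty$. Sections 6 and 7 prove the two main theorems, and Section 8 discusses what remains open. One calculation is deferred to the Appendix.

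**2. Basic notation and statement of the main results.** Let $a=\sigma\sigma^\top$ and $\mathcal L=\frac12a:\nabla^2+b\cdot\nabla$. We write $\mathcal N_\Sigma$ for the centered Gaussian density with covariance $\Sigma$, where a scalar stands for a multiple of the identity. Throughout we assume, for some $\alpha\in(0,1]$:

(A1) $a(x;\theta)$ is positive definite, $b$ is Borel, and $a(x;\cdot)$, $b(x;\cdot)$ are continuous for every $x$;

(A2) on each compact subset of $\mathcal V$, $b$ is bounded and $a$ is $\alpha$-Hölder in $x$, uniformly in $\theta$;

(A3) for every $\theta$ and every starting point, $V$ a.s. stays in a compact subset of $\mathcal V$ on each bounded time interval.

Under (A1) and (A2), equation (1) has a weak solution up to explosion, which is unique in law and strong Markov [22]. By $p_t(v,\cdot;\theta)$ we mean the continuous density of $V_t$, whose existence is shown in Section 6.2.

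The algorithm takes local bounds on the coefficients as input. A *gauge* is a triple of positive functions $(\rho,\gamma,\kappa)$ on $\mathcal V$, with $\kappa\ge1$ and $\gamma\ge\rho^2$, having the following properties. For every $x$, the closed ball of radius $\rho(x)$ about $x$ lies in $\mathcal V$. For $y$ in this ball and all $\theta$, with $\epsilon=|y-x|/\rho(x)$,

$$\begin{gathered}
\kappa(x)^{-1}\gamma(x)I\le a(x;\theta)\le\gamma(x)I,\\
\|a(y;\theta)-a(x;\theta)\|\le\gamma(x)\epsilon^\alpha,\qquad |b(y;\theta)|\le\gamma(x)/\rho(x),\\
\Big|\log\frac{\rho(y)}{\rho(x)}\Big|\vee\Big|\log\frac{\gamma(y)}{\gamma(x)}\Big|\vee|\kappa(y)-\kappa(x)|\le\epsilon .
\end{gathered}\tag{2}$$

A gauge always exists. Choose smooth $\gamma,\kappa$ satisfying the first line of (2). The requirements other than the one on $\log\rho$ then hold at $x$ for all radii up to some $\rho_0(x)$, where $\rho_0$ is locally bounded away from zero. Put $\rho_0=0$ off $\mathcal V$ and $\rho(x)=\frac14\inf_y\{\rho_0(y)+|x-y|\}$. This function is $\frac14$-Lipschitz, which gives the last requirement.

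The *cost* $\mathcal C(\theta)$ of evaluating $L(\Xi,\theta)$ counts elementary real operations, uniform, Gaussian and Gamma draws, and evaluations of $a$, $b$ and the gauge. Whenever derivatives in $\theta$ appear, $\Theta$ is convex with nonempty interior, and $\partial^j$ denotes any such derivative of order $j$.

THEOREM 1. *Assume (A1)–(A3), and fix $t>0$ and $v,w\in\mathcal V$. There is a random function $L(\Xi,\cdot)$, where the law of $\Xi$ does not depend on $\theta$, such that:*

(i) *$\mathbb E[L(\Xi,\theta)]=p_t(v,w;\theta)$ for all $\theta\in\Theta$;*

(ii) *w.p.1, $L(\Xi,\cdot)$ is continuous, and it is of class $C^k$, $k\le\infty$, if $a(x;\cdot)$ and $b(x;\cdot)$ are so for every $x$;*

(iii) *there are constants $0<c<M<\infty$ such that w.p.1, $c\le L(\Xi,\theta)\le M$ for all $\theta$;*

(iv) *w.p.1, $\sup_\theta\mathcal C(\theta)<\infty$.*

The quantitative results use two further conditions. Set

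$$\varpi=(d+2)/\alpha,\qquad \lambda=\kappa^{3\varpi+d/2}\,\gamma/\rho^2 .$$

(S$_k$) $a$ and $b$ are $C^k$ in $\theta$. For $1\le j\le k$, in the notation of (2), $\|\partial^ja(x)\|\le\kappa\gamma$, $\|\partial^ja(y)-\partial^ja(x)\|\le\kappa\gamma\epsilon^\alpha$ and $|\partial^jb(y)|\le\kappa\gamma/\rho$, with the gauge evaluated at $x$.

(M$_r$) $\sup_\theta\mathbb E_{x,\theta}\int_0^t\lambda(V_s)^r\,ds$ is locally bounded in $x$.

Condition (S$_k$) does not restrict growth. It holds for some gauge as soon as the $\theta$-derivatives satisfy (A2), by enlarging $\kappa$ and shrinking $\rho$ in the argument above.

THEOREM 2. *Assume also (S$_k$) for some $k\ge1$.*

(i) *The estimator in Theorem 1 can be constructed so that it depends on the model only through the gauge and point evaluations of $a$ and $b$.*

(ii) *If (M$_r$) holds for some $r>1$, it can be so constructed with $\sup_\theta\mathbb E[\mathcal C(\theta)]<\infty$.*

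(iii) *There is $r_0=r_0(d,d',\alpha,k)$ such that, under (M$_{r_0}$), the estimator in (ii) satisfies*

$$\mathbb E\Big[\sup_\theta\mathcal C(\theta)\Big]<\infty,\qquad \mathbb E\Big[\sup_\theta|\partial^jL(\Xi,\theta)|^2\Big]<\infty,\quad j\le k.$$

*The constants $c,M$ and the bounds in (ii) and (iii) are uniform for $(v,w)$ in compact sets.*

REMARK 1. The proof of Theorem 1 is unchanged if $b$ also depends on time, with bounds uniform in time. Let $X$ be the unit volatility process of [6], with endpoints $x(\theta),y(\theta)$. Applying the theorem to $X_s-x-(s\wedge t)(y-x)/t$ recovers [6, Theorem 1] without its conditions (C$_2$) and (C$_3$).

COROLLARY 1. *Under (A1)–(A3), $\log L(\cdot)$ has an unbiased estimator $\Lambda(\cdot)$ which is bounded and satisfies (ii) and (iv) of Theorem 1. It inherits the bounds of Theorem 2 under the corresponding assumptions.*

PROOF. Let $\varrho=1-c/(2M)$, and let $\nu$ be an independent variable with $\mathrm P[\nu\ge j]=\varrho^{j-1}$, $j\geq1$. With independent copies $\Xi^i$ of $\Xi$, set

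$$\Lambda(\theta)=\log M-\sum_{j=1}^{\nu}\frac1{j\varrho^{j-1}}\prod_{i=1}^j\{1-L(\Xi^i,\theta)/M\}.$$

Each factor lies in $[0,1-c/M]$, and $1-c/M<\varrho$. The sum is therefore dominated by a geometric series, and its mean is the power series of $-\log(L/M)$. Differentiating the $j$th term introduces only a power of $j$ and products of derivatives of distinct copies, so the $L^2$ bounds persist. Finally, $\mathbb E[\nu]<\infty$. □

**3. Convergence of the Monte Carlo MLE.** Fix the data. Let $L_i^N$ be the average of $N$ independent copies $L_i(\Xi_i^j,\cdot)$, drawn independently over $i$. Let $\hat\theta_n^N$ maximize $\mathfrak L_n^N=\prod_iL_i^N$. We argue as in [6, Section 3], using Mourier's theorem [19]: averages of i.i.d. integrable elements of a separable Banach space converge a.s. in norm to their mean.

COROLLARY 2. *Under (A1)–(A3), w.p.1 $\mathfrak L_n^N\to\mathfrak L_n$ uniformly on $\Theta$. If the MLE $\hat\theta_n$ is unique, then $\hat\theta_n^N\to\hat\theta_n$ w.p.1.*

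*Suppose further that Theorem 2(iii) applies to each factor with $k=2$, that $\hat\theta_n$ is an interior point, and that $B_n=-\nabla^2\log\mathfrak L_n(\hat\theta_n)$ is positive definite. Then*

$$N^{1/2}(\hat\theta_n^N-\hat\theta_n)\xrightarrow{\mathcal L}\mathcal N(0,B_n^{-1}A_nB_n^{-1}),\qquad A_n=\sum_{i=1}^n\operatorname{Var}\Big(\nabla\frac{L_i(\Xi_i,\theta)}{L_i(\theta)}\Big|_{\theta=\hat\theta_n}\Big).$$

PROOF. Mourier's theorem in $C(\Theta)$ gives uniform convergence, and hence convergence of the maximizers. Under the further assumptions it also applies to the first two derivatives. Since $L_i^N$ is bounded away from zero, $\log\mathfrak L_n^N\to\log\mathfrak L_n$ in $C^2(\Theta)$. The delta method gives $N^{1/2}\nabla\log\mathfrak L_n^N(\hat\theta_n)\to\mathcal N(0,A_n)$ in law. A Taylor expansion of the gradient completes the proof. □

In contrast with [6], the diffusion coefficient may depend on $\theta$ here.

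**4. Examples and a lower bound.**

4.1. *Polynomial growth.* Let $\mathcal V=\mathbf R^d$. Suppose that $a$, $\nabla_xa$, $b$, their $\theta$-derivatives up to order $k$, and $a^{-1}$ grow at most polynomially. Suppose also that $x\cdot b$ and $\operatorname{tr}a$ are at most $C(1+|x|^2)$. There is then a gauge satisfying (S$_k$) made of multiples of powers of $1+|x|^2$. All moments of $V_s$ are bounded on $[0,t]$, so (M$_r$) holds for every $r$. All the results above apply.

4.2. *The Heston model.* On $\mathbf R\times(0,\infty)$, let

$$dX_s=(\theta_1-Y_s/2)\,ds+Y_s^{1/2}dB^1_s,\qquad dY_s=(\theta_2-\theta_3Y_s)\,ds+\theta_4Y_s^{1/2}dB^2_s,$$

where $\theta_4>0$ and the Brownian motions have correlation $\theta_5\in(-1,1)$. Put $f=\min_\Theta2\theta_2/\theta_4^2$. Theorem 1 applies whenever $f\ge1$.

We may take $\kappa$ constant, $\gamma=Cy$ and $\rho=C^{-1}y/(1+y)$, so that $\lambda$ is of order $y+1/y$. Itô's formula for $Y^{1-r}$ bounds $\mathbb E\int_0^tY_s^{-r}ds$ when $1<r<f$. Hence the expected cost is finite whenever $f>1$.

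4.3. *Local bounds do not ensure finite expected cost.* Take $d=1$ and $\sigma=1$.

PROPOSITION 1. *There is a countable class $\mathcal B$ of smooth compactly supported drifts, which contains $0$ and has a common gauge, with the following property. Suppose an algorithm accesses $b$ by point evaluations, and returns for every $b\in\mathcal B$ an unbiased estimate of $p_1(0,0)$, with second moment bounded over $\mathcal B$. Then its expected number of evaluations at $b=0$ is infinite.*

PROOF. Let $\phi$ be a smooth compactly supported probability density, and put $b(x)=\varepsilon^{-1}\phi((x-y)/\varepsilon)$ with $y>2$. As $\varepsilon\to0$, the diffusion converges in law to skew Brownian motion at $y$ with skewness $\tanh1$ [16]. For this process, $p_1(0,0)=\mathcal N_1(0)-\tanh(1)\mathcal N_1(2y)$; see [17].

The values $p_1(0,0)$ converge as well. Indeed, let $h$ be a smooth cutoff supported in $(-1,1)$ and equal to one near $0$. For each of these processes, Itô's formula gives

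$$p_1(0,0)=\mathcal N_1(0)+\mathbb E\int_0^1\big[(\partial_s+\tfrac12\partial_x^2)(h\,\mathcal N_{1-s})\big](V_s)\,ds,$$

and the integrand is bounded and continuous.

For each integer $i\ge2$, choose $\lceil\mathcal N_1(2i+2)^{-2}\rceil$ points $y\in(i,i+1)$. Take the widths $\varepsilon$ so small that the supports are disjoint subsets of $(i,i+1)$, and that each drift changes $p_1(0,0)$ by at least $\mathcal N_1(2i+2)/2$. Enumerate the drifts as $b_j$ and the sizes of the changes as $\Delta_j$, so that $\sum_j\Delta_j^2=\infty$. Let $\mathcal B=\{0,b_1,b_2,\dots\}$. This class is locally uniformly bounded, so it has a common gauge.

Run the algorithm for $0$ and for $b_j$ with the same random numbers. The outputs agree outside the event $E_j$ that the run for $0$ evaluates the drift in the support of $b_j$. By the Cauchy–Schwarz inequality, $\Delta_j\le C\,\mathrm P[E_j]^{1/2}$. The expected number of evaluations is thus at least $\sum_j\mathrm P[E_j]=\infty$. □

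**5. Unconditional asymptotics, $n\to\infty$.** Let $t_i=i\Delta$, and suppose that Theorem 2(iii) applies with $t=\Delta$ and $k=2$. Write $p_\theta=p_\Delta(\cdot,\cdot;\theta)$. We make the following assumptions:

- the data are stationary and ergodic under an interior point $\theta_0$;
- for $\theta\ne\theta_0$, the functions $p_\theta$ and $p_{\theta_0}$ are not a.e. equal;
- the Fisher information $\mathcal I=\mathbb E[(\nabla\log p_{\theta_0})(\nabla\log p_{\theta_0})^\top(V_0,V_\Delta)]$ is finite and nonsingular.

Observations far in the tails can be expensive, so we restrict attention to a compact set $\mathcal K\subset\mathcal V$ and compensate for doing so. Consider the contrast

$$\sum_{i=1}^n\mathbb I[V_{t_{i-1}}\in\mathcal K]\Big\{\mathbb I[V_{t_i}\in\mathcal K]\log p_\theta(V_{t_{i-1}},V_{t_i})-\int_{\mathcal K}p_\theta(V_{t_{i-1}},y)\,dy\Big\}.\tag{3}$$

Estimate each logarithm by Corollary 1, and each integral by Theorem 1 at a uniform point of $\mathcal K$. Average $N$ independent replicates, and let $\tilde\theta_n$ maximize the result.

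THEOREM 3. *For every $\varepsilon>0$ there are $\mathcal K$ and $N$, not depending on $n$, such that*

$$n^{1/2}(\tilde\theta_n-\theta_0)\xrightarrow{\mathcal L}\mathcal N(0,\Sigma),\qquad\Sigma\le\mathcal I^{-1}+\varepsilon I.$$

*The supremum over $\theta$ of the cost of evaluating the estimated contrast has expectation $\mathcal O(n)$.*

PROOF. Let $\mathcal K$ run through an increasing sequence of finite unions of cubes exhausting $\mathcal V$. The uniformity in Theorem 2 gives the cost bound. It also shows that the estimated summands form a stationary ergodic sequence of $C^2$ functions whose $C^2$ norms are square integrable.

The mean of a summand at $\theta_0$ exceeds its mean at $\theta$ by

$$D_{\mathcal K}(\theta)=\mathbb E\Big[\mathbb I[V_0\in\mathcal K]\int_{\mathcal K}\Big(p_{\theta_0}\log\frac{p_{\theta_0}}{p_\theta}-p_{\theta_0}+p_\theta\Big)(V_0,y)\,dy\Big].$$

This function is nonnegative, continuous, and increasing in $\mathcal K$. Its Hessian at $\theta_0$ is the information $\mathcal I_{\mathcal K}$ restricted to $\{V_0,V_\Delta\in\mathcal K\}$, and $\mathcal I_{\mathcal K}\uparrow\mathcal I$. For large $\mathcal K$, therefore, $D_{\mathcal K}>0$ on a fixed punctured neighborhood of $\theta_0$.

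The stationary law is equivalent to Lebesgue measure, because $p_{\theta_0}>0$. So each $\theta\neq\theta_0$ has $D_{\mathcal K}(\theta)>0$ for large $\mathcal K$. By compactness, $\theta_0$ is the only zero of $D_{\mathcal K}$ for all large $\mathcal K$. The uniform ergodic theorem now gives consistency, and uniform convergence of the normalized Hessians.

At $\theta_0$, the gradients of the summands of (3) are martingale differences with covariance at most $\mathcal I_{\mathcal K}$. The Monte Carlo errors are conditionally centered and add a covariance $\Sigma_{\mathcal K}/N$. The central limit theorem for stationary ergodic square integrable martingale differences [8] and a Taylor expansion give asymptotic normality, with

$$\Sigma\le\mathcal I_{\mathcal K}^{-1}+N^{-1}\mathcal I_{\mathcal K}^{-1}\Sigma_{\mathcal K}\mathcal I_{\mathcal K}^{-1}.$$

Choose $\mathcal K$ large, and then $N$ large. □

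For comparison, the centered limit in [6, Theorem 4] requires more than order $n^{3/2}$ Monte Carlo samples in total.

**6. Proof of Theorem 1.** We proceed in stages. From now on $n$ is a counting index, unrelated to the datasize.

6.1. *A nonnegative parametrix.* Let $\beta=\alpha/2$. With constants $D,\mu_0,C_0\ge1$ and $\varepsilon_0<1$ to be chosen, define on $\mathcal V$

$$R=\varepsilon_0\kappa^{-\varpi}\rho,\qquad q=\mu_0\kappa^{\varpi}\gamma/R^2\ge1,\qquad J=C_0\kappa^{d/2}.$$

Note that $qJ$ is a constant multiple of $\lambda$. For space–time points $z=(s,x)$ and $z'=(s',y)$, put

$$\tau=s'-s,\qquad\xi=\frac{x-y}{R(y)},\qquad u=\frac{\gamma(y)\tau}{R(y)^2},\qquad\omega=|\xi|^2+Du .$$

The set $\mathcal S=\{(z,z'):\tau>0,\ \omega<1\}$ does not depend on $\theta$. On $\mathcal S$ we define

$$\psi(z,z')=\mathcal N_{\tau a(y;\theta)}(x-y)\exp\Big\{-\frac{\omega^{1+\beta}}{(1-\omega)u}-q(y)\tau\Big\},\tag{4}$$

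and we set $\psi=0$ elsewhere. For $\tau>0$, this function is smooth in $z$. With derivatives acting on $z$, let

$$H=(\partial_s+\mathcal L)\psi,\qquad K=H-q(x)\psi,\qquad Q_0=\psi\,q(y),\qquad Q_1=K\,q(y)/q(x).$$

These kernels are explicit. For $\tau>0$ they are continuous in $z'$, and they are as smooth in $\theta$ as $a$ and $b$.

Let $g(z,\cdot)$ be the density of the following move. Draw $\tau$ from the Gamma law with shape $\beta$ and rate $q(x)/4$, and then draw $y$ from $\mathcal N(x,4\gamma(x)\tau I)$. This proposal is free of $\theta$.

LEMMA 1. *The constants can be chosen, depending only on $d$ and $\alpha$, so that on $\mathcal S$*

$$0<\frac{Q_0}{J(x)g}\le\frac12e^{-|\xi|^2/(8u)},\qquad0<\frac{2Q_1}{g}\le\frac12e^{-|\xi|^2/(8u)}.\tag{5}$$

*Under (S$_k$), the $\theta$-derivatives of orders $1,\dots,k$ of $\log\psi$, $\log K$ and $\log H$ are bounded on $\mathcal S$ by $C\kappa(y)^A(1+|\xi|^2/u)$. Here $C$ and $A$ depend only on $d,\alpha,k$.*

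The proof is in the Appendix. Since $H=(Q_0+Q_1)q(x)/q(y)$, it follows that for $y$ in a compact set there are $C,c_0$ with

$$0\le\psi,\,H\le C\tau^{\beta-1}\mathcal N_{c_0\tau}(y-x).\tag{6}$$

Under (S$_k$), the same upper bound holds for $|\partial^j\psi|$ and $|\partial^jH|$.

6.2. *Representation of the density.* Let $G(z,\cdot)$ be the expected occupation measure of $(s',V_{s'})_{s'>s}$ started from $z$. Let $G_q$ be the same measure discounted by $\exp\{-\int_s^{s'}q(V)\}$. Products of kernels denote composition in space–time.

LEMMA 2. *As measures, $G=\psi+GH$ and $G_q=\psi+G_qK$.*

PROOF. Fix $z'$ and a small $\varepsilon>0$. The function $\psi(\cdot,z')$ is smooth up to time $s'-\varepsilon$ and has compact spatial support. So

$$\mathbb E[\psi((s'-\varepsilon,V_{s'-\varepsilon}),z')]=\psi(z,z')+\mathbb E\int_s^{s'-\varepsilon}H((s'',V_{s''}),z')\,ds''.$$

Integrate in $z'$ against a nonnegative $f\in C_c((s,\infty)\times\mathcal V)$, and let $\varepsilon\to0$. The substitution $y=x+\varepsilon^{1/2}y'$ in (4) shows that $\int\psi((s'-\varepsilon,x),(s',y))f(s',y)\,dy\to f(s',x)$, boundedly and uniformly in $x$. The left side therefore tends to $Gf$. The right side converges monotonically, because $H\ge0$. The discounted identity follows in the same way, since $K\ge0$. □

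Write $z_\circ=(0,v)$ and $z_*=(t,w)$. By Lemma 2, the function $p=\psi(z_\circ,\cdot)+GH(z_\circ,\cdot)$ is a density of $G(z_\circ,\cdot)$. Substituting it into itself gives, at every point and for every $n\ge1$,

$$p(z_*)=\sum_{j=0}^{n-1}\psi H^j(z_\circ,z_*)+\int G(z_\circ,dz)\,H^n(z,z_*).\tag{7}$$

A chain of $n$ steps in $\mathcal S$ which ends in a given compact subset of $\mathcal V$ stays in a larger compact subset. So (6) applies to all its factors, and gives $H^n\le C\tau^{n\beta-1}\mathcal N_{c_0\tau}$. Once $n\beta\ge1+d/2$, this is bounded for bounded $\tau$. Hence $p$ is locally bounded at positive times.

Next, in $p=\psi+pH$, the part of the integral with $\tau\le\varepsilon$ is $\mathcal O(\varepsilon^\beta)$ locally uniformly. The remaining part is continuous by bounded convergence. Thus $p$ is continuous. For $f\in C_c(\mathcal V)$, the functions $\mathbb E[f(V_s)]$ and $\int p(s,y)f(y)\,dy$ are continuous in $s>0$ and agree a.e. They therefore agree everywhere, so $p(s,\cdot)$ is the density of $V_s$, and $L(\theta)=p(z_*)$.

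LEMMA 3. *We can write*

$$L(\theta)=\mathbb E[\hat I(\theta)]+\int_0^t\mathbb E_{v,\theta}[\hat f((s,V_s);\theta)]\,ds,\tag{8}$$

*where $\hat I$ and $\hat f$ are computed at bounded cost from random variables independent of $V$ and $\theta$. They are as smooth in $\theta$ as $a$ and $b$, and satisfy $0<c\le\hat I\le C$ and $0\le\hat f\le C$. Under (S$_k$), their derivatives up to order $k$ are bounded. The constants are uniform for $(v,w)$ in compact sets.*

PROOF. Consider a composition of $j$ kernels, each equal to $\psi$ or $H$, from $z=(s,x)$ to $z_*$. Draw the time increments as $t-s$ times a Dirichlet$(\beta,\dots,\beta)$ vector. Draw the intermediate states from a Brownian bridge with variance $c_0$ per unit time.

By (6), the ratio of the integrand to the proposal density is at most $C(t-s)^{j\beta-1}\mathcal N_{c_0(t-s)}(w-x)$. Under (S$_k$), the same holds for its derivatives. This bound is finite for $z=z_\circ$, and is uniform in $z$ if $j\beta\ge1+d/2$. For such $n$ in (7), we obtain an estimator $\hat f$ of $H^n(\cdot,z_*)$ and an estimator $\hat I$ of the finite sum.

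It remains to make $\hat I$ bounded away from zero. Join $v$ to $w$ by a polygonal path in $\mathcal V$, traversed in time $t$. A fine enough subdivision gives a chain from $z_\circ$ to $z_*$ with all steps in the open set $\mathcal S$. Take $n$ larger than its length.

Since $H\ge q\psi$, the integrand of the corresponding term of (7) is at least some $c_1>0$ on a box $\mathcal T$ around this chain, for all $\theta$. Subtract $c_1\mathbb I_{\mathcal T}$ from that integrand and add $c_1|\mathcal T|$ to its estimator. Then $\hat I\ge c_1|\mathcal T|$. The same box serves for nearby $(v,w)$, so a finite cover gives uniformity. □

6.3. *Exact simulation.* Given $V$, consider a Poisson process with intensity $q(V_s)$. Its points, together with the values of $V$ at them, form a Markov chain with kernel $Q(z,dz')=G_q(z,dz')q(y)$. This kernel has mass one because $q\ge1$. Lemma 2 gives $Q=Q_0+QQ_1$, and $Q_1$ has mass at most $1/4$ by (5). Hence

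$$Q=\sum_{j\ge0}Q_0Q_1^j.\tag{9}$$

The Pointwise Algorithm. Start from $z_0=z_\circ$.

1. Draw $\nu$ with $\mathrm P[\nu=j]=2^{-j-1}$, $j\ge0$. Draw $z_1,\dots,z_{\nu+1}$ from $z_0$ by the kernel $g$. Set $P=0$ if some step is not in $\mathcal S$. Otherwise set
$$P=\frac{Q_0}{Jg}(z_0,z_1)\prod_{i=1}^{\nu}\frac{2Q_1}{g}(z_i,z_{i+1})\le\frac12 ,$$
with $J$ evaluated at $z_0$.
2. Toss a coin with heads probability $P$. On tails go to 1. On heads replace $z_0$ by $z_{\nu+1}=(s,x)$.
3. If $s\ge t$, stop with payoff $0$. Otherwise, with probability $1/q(x)$, stop with payoff $e^s\hat f(z_0;\theta)$. If not stopped, go to 1.

We call one pass through this loop a *step*, and write $S$ for the number of steps. By (9), a step gives heads and moves to $dz'$ with probability $Q(z_0,dz')/(2J)$. The accepted points therefore form the chain $Q$. Given these points, the numbers of steps spent at them are independent geometric variables with means $2J$. By (A3), $S<\infty$ a.s., for every $\theta$ and every starting point.

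Retaining each point with probability $1/q$ leaves a unit rate Poisson process independent of $V$. Its first point has a standard exponential time. The mean payoff is thus the integral in (8). Let $M_0$ be an upper bound for the payoff.

6.4. *Coupling across parameter values.* Each step can be driven by an *input* made of standard random variables. The input includes $\nu$, the variables needed for $\hat f$, and a uniform variable $U$ for the coin. Its law depends on neither $\theta$ nor the current point.

A *branch* is a finite sequence of coin outcomes. Given the inputs, a branch determines the points visited and whether the algorithm has stopped, with no reference to $\theta$. The parameter enters only through $P$ and the payoff. Moreover, each $P$ is either identically zero or positive on all of $\Theta$. We discard branches containing heads for a coin with $P\equiv0$.

Fix a smooth function $\chi$ which vanishes on $(-\infty,-1]$, increases strictly on $[-1,1]$, and satisfies $\chi(x)+\chi(-x)=1$. For $P,\delta\in(0,1/2]$, define

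$$\varphi_\delta(U,P)=\chi\Big(\frac{1-U/P}{\delta}\Big),\qquad\varphi_\delta(U,0)=0 .$$

The symmetry of $\chi$ gives

$$\mathbb E[\varphi_\delta(U,P)]=P.\tag{10}$$

At step $n$, let $\delta_n=1/(2n^2)$. Instead of tossing the coin, follow both outcomes. Multiply the weight of the branch, initially one, by $\varphi_{\delta_n}(U,P)$ for heads and by $1-\varphi_{\delta_n}(U,P)$ for tails. All branches use the same input at step $n$. By (10), the mean weight of a branch, given everything except the $U$'s, is its probability under the Pointwise Algorithm.

We also let the number of replicates grow with $n$. A *schedule* is a nondecreasing sequence $m_n$ of powers of two. Take an i.i.d. array of inputs $\Xi_{n,\ell}$. For $\zeta\in(0,1]$, *lineage* $\zeta$ is the weighted algorithm run with the inputs $\Xi_{n,\lceil\zeta m_n\rceil}$, $n\geq1$. These inputs are i.i.d. This remains true if $m_n$ is chosen using the inputs of earlier steps and auxiliary randomness.

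Let $T_n^\zeta(\theta)$ be the total weight of the branches still running after step $n$. Let $Y_n^\zeta(\theta)$ be the weighted payoff of those stopping at step $n$. Put

$$T_n=\int_0^1T_n^\zeta\,d\zeta,\qquad Y_n=\int_0^1Y_n^\zeta\,d\zeta,\qquad T_0=1 .$$

These are finite sums of functions as smooth in $\theta$ as $a$ and $b$. Since branching conserves weight,

$$0\le Y_n\le M_0(T_{n-1}-T_n).\tag{11}$$

Also, $\sum_n\mathbb E[Y_n(\theta)]$ is the integral in (8).

6.5. *Unbiasedness and boundedness.* Let $U_0$ be a further independent uniform variable, and put $P_n^*=\{(T_{n-1}+1/n)/8\}^{1/2}\le1/2$. Our estimator is

$$L(\Xi,\theta)=\hat I(\theta)+\sum_{n\ge1}Y_n(\theta)\,\frac{\varphi_{1/2}(U_0,P_n^*(\theta))}{P_n^*(\theta)}.\tag{12}$$

Integrating out $U_0$ by (10) proves (i). By (11), the series is at most

$$\sqrt8\,M_0\sum_{n:\,T_{n-1}>0}\frac{T_{n-1}-T_n}{T_{n-1}^{1/2}}\le2\sqrt8\,M_0 .$$

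Together with Lemma 3, this proves (iii). Both statements hold for every schedule.

6.6. *Simultaneous termination.* The sequence $P_n^*$ decreases, and the terms of (12) vanish once $P_n^*\le2U_0/3$. Hence (ii) and (iv) follow if

$$\sup_{\theta\in\Theta}T_n(\theta)\to0\qquad\text{w.p.1},\tag{13}$$

because (12) is then a finite sum, with the same number of terms for all $\theta$.

We choose the schedule in blocks. Suppose it is fixed up to step $n_l$, and let $\mathcal F$ be generated by the inputs used so far. The function $\bar T_n=\mathbb E[T_n\mid\mathcal F]$, $n>n_l$, does not depend on the rest of the schedule, and is continuous in $\theta$. It decreases to zero for every $\theta$, since the Pointwise Algorithm stops from every point. By Dini's theorem,

$$\sup_\theta\bar T_n(\theta)\to0\qquad\text{w.p.1}.\tag{14}$$

Choose $n_{l+1}>n_l$ so that this supremum exceeds $2^{-l}$ with probability at most $2^{-l}$. Set $m_n=m$ for $n_l<n\le n_{l+1}$. Given $\mathcal F$, the function $T_{n_{l+1}}$ is a mean of $m_{n_l}$ averages, each of $m/m_{n_l}$ i.i.d. bounded elements of $C(\Theta)$. By Mourier's theorem, we can take $m$ so large that $\sup_\theta|T_{n_{l+1}}-\bar T_{n_{l+1}}|$ exceeds $2^{-l}$ with probability at most $2^{-l}$.

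The Borel–Cantelli lemma and the monotonicity of $T_n$ give (13). □

**7. Proof of Theorem 2.** Only the schedule remains to be specified. Below, $A$ denotes exponents depending only on $d,d',\alpha,k$. The values of $A$ and $C$ may change between occurrences.

7.1. *Derivatives of the weights.* Call an input *$n$-regular* if $\nu\le2n$ and $U\ge e^{-2n}$. This fails with probability at most $2\cdot4^{-n}$.

LEMMA 4. *Suppose the first $i\le n$ inputs of lineage $\zeta$ are $n$-regular. Then, for $1\le j\le k$, all $\theta$, and every $P\not\equiv0$ occurring in these steps,*

$$|\partial^j\log P|\le Cn^A\log(1/P),\qquad|\partial^jT_i^\zeta|+|\partial^jY_i^\zeta|\le Cn^A .$$

PROOF. By (2), a move in $\mathcal S$ changes $\kappa$ by at most one. So $\kappa\le\kappa(v)+n(2n+1)$ at all the points concerned. By (5), each factor $f$ of $P$ satisfies $1+|\xi|^2/u\le8\log(1/f)$. Lemma 1 now gives the first bound.

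The derivatives of $\varphi_\delta(U,P)$ vanish unless $P\ge U/2$, in which case $\log(1/P)\le2n+1$. They are therefore bounded by $Cn^A$.

Apply Leibniz's rule to the weights, and sum absolute values over branches, starting from the last step. An undifferentiated step contributes a factor at most one, since its two outcomes have total weight one. At most $j$ steps are differentiated, and each contributes at most $Cn^A$. The payoffs have bounded derivatives by Lemma 3. □

7.2. *A self-tuning schedule.* Suppose that $n_l$ steps have been run, starting with $n_0=0$. For $n=n_l+1,n_l+2,\dots$ in turn, make a pilot continuation up to step $n$, with $2^n$ replicates and fresh auxiliary inputs. Stop at the first $n$ for which the pilot has $T_n\le1/(l+1)$ on a $2^{-n}$-net of $\Theta$ with $\mathcal O(2^{nd'})$ points. Set $n_{l+1}=n$, and carry out the actual steps $n_l+1,\dots,n$ with $2^n$ replicates.

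Each $n$ is tried at most once. When it is, consider both the pilot and the continuation with $2^n$ replicates driven by the array $\Xi_{i,\ell}$. Given the past, each is an average of $2^n$ independent $[0,1]$-valued functions, and has mean $\bar T_n$.

Outside an event of probability $Cn2^{-n}$, all the inputs involved, past and new, are $n$-regular. By Lemma 4, both continuations are then $Cn^A$-Lipschitz. So is $\bar T_n$, because the smallest $n'\geq n$ for which the new inputs of one lineage are $n'$-regular has geometric tails.

By Hoeffding's inequality, the probability that either continuation differs from $\bar T_n$ by more than $1/n$ somewhere on the net is at most $C2^{nd'}\exp(-2^{n+1}/n^2)$. These probabilities are summable. Thus w.p.1, for all large $n$ that are tried, both continuations are within $2/n$ of $\bar T_n$ on all of $\Theta$.

By (14), every stage ends. For large $l$, we have $\sup_\theta T_{n_{l+1}}\le1/(l+1)+5/n_{l+1}$. This proves (13). All other constants in the construction come from the gauge, so (i) follows.

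7.3. *Expected cost.* From now on, let $m_n$ be the largest power of two not exceeding $\log_2(n+1)$.

Given $V$, the number $S$ is bounded by an initial geometric variable plus a sum of geometric marks of a Poisson process on $[0,t]$. For sums of nonnegative marks $X_i$ of a Poisson process, Rosenthal's inequality [21] reads

$$\mathbb E\Big(\sum X_i\Big)^r\le C_r\Big\{\Big(\mathbb E\sum X_i\Big)^r+\mathbb E\sum X_i^r\Big\}.$$

Here the intensity is $q\ge1$ and the marks have $r$th moments at most $CJ^r$. Since $qJ=C\lambda$, we get for any starting point $(s,x)$

$$\mathbb E_\theta[S^r]\le C\Big\{J(x)^r+\mathbb E_{x,\theta}\int_0^t\lambda(V_{s'})^r\,ds'\Big\}.\tag{15}$$

For $h\in\{1,2\}$, call a branch *$h$-admissible at $\theta$* if $U<(1+h\delta_i)P$ at each step $i$ with heads, and $U>(1-h\delta_i)P$ at each step $i$ with tails. Since $P\le1/2$, these events have probabilities at most $(1+h\delta_i)P$ and $(1+h\delta_i)(1-P)$, respectively. As $\sum\delta_i<\infty$, in each lineage

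$$\mathbb E[\text{number of $h$-admissible branches running after step $n$}]\le C\,\mathrm P_\theta[S>n].\tag{16}$$

To evaluate (12) at $\theta$, we follow only the branches of positive weight, which are the $1$-admissible ones. Extending a branch costs $\mathcal O(\nu+1)$, where $\nu$ is independent of the past. Hence

$$\mathbb E[\mathcal C(\theta)]\le C\sum_{n\ge1}m_n\mathrm P_\theta[S\ge n]\le C\,\mathbb E_\theta[S^r].$$

This is bounded in $\theta$ by (15).

We must still prove (13) for this schedule. Fix $\varepsilon>0$ and $i$. Condition on the first $i$ steps, and put $m=m_{i+1}$. For $n>i$, $T_n(\theta)$ is an average of $m$ independent variables in $[0,1]$.

Only finitely many points are occupied after step $i$. By (15), each of the $m$ variables therefore has mean at most $Z/n$, for a finite $Z$ which depends on the first $i$ steps but not on $\theta$. If $T_n(\theta)>2\varepsilon$, at least $\varepsilon m$ of them exceed $\varepsilon$. For large $n$, this has conditional probability at most $2^m\{Z/(\varepsilon n)\}^{\varepsilon m}$.

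Let $\mathcal G_n$ be the event that all inputs used in the first $n$ steps are $n$-regular. Then $\mathrm P[\mathcal G_n^c]\le2nm_n4^{-n}$. On $\mathcal G_n$, Lemma 4 shows that $T_n$ is determined to within $\varepsilon$ by its values on a fixed net of $C_\varepsilon n^A$ points. Choose $i$ so large that $\varepsilon m>A$. A union bound gives $\mathrm P[\sup_\theta T_n>3\varepsilon]\to0$. Since $T_n$ decreases, (13) follows. This proves (ii).

7.4. *Moments of the suprema.* We claim that there is a net of $Cn^A$ points with the following property. On $\mathcal G_n$, a branch of length $n$ which is $1$-admissible at some $\theta$ is $2$-admissible at the nearest net point $\theta'$.

Consider one of its coins, at step $i$. If both $P(\theta)$ and $P(\theta')$ are below $U/4$, the outcome is tails and is admissible at $\theta'$. Otherwise, $\log(1/P)\le2n+2$ at one of the two points. By Lemma 4, $\log\log(1/P)$ is $Cn^A$-Lipschitz. A net with polynomially small mesh therefore makes $P(\theta)/P(\theta')$ lie within $\delta_n/4$ of one. Since $\delta_n\le\delta_i$, the claim follows.

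Let $W_n$ count, over all $m_n$ replicates, the branches running after step $n$ with positive weight for some $\theta$. Always $W_n\le m_n2^n$. By the claim, (15) and (16),

$$\mathbb E[W_n]\le Cn^{A-r}+m_n2^n\,\mathrm P[\mathcal G_n^c]\le Cn^{A-r}.$$

For large $r$ this is summable, which gives $\mathbb E[\sup_\theta\mathcal C(\theta)]<\infty$.

Finally, let $\bar n$ be the first $n$ for which $\mathcal G_n$ holds and $W_n=0$. Then $\mathrm P[\bar n>n]\le Cn^{A-r}$, and only the terms $n\le\bar n$ of (12) are nonzero. As a function of $T_{n-1}$, the ratio in (12) has $j$th derivative at most $Cn^{j+1/2}$. Lemmas 3 and 4 give $\sup_\theta|\partial^jL(\Xi,\theta)|\le C\bar n^A$, which is square integrable for large $r$.

This proves (iii). The bounds are locally uniform in $(v,w)$, by Lemma 3 and (M$_r$). □

**8. Discussion.** Simultaneous unbiased estimation of a diffusion likelihood needs only local regularity, ellipticity and nonexplosion. Growth of the coefficients affects the cost of the estimator but not its existence, and Proposition 1 shows that this effect is real.

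Several questions remain. Condition (M$_r$) is sufficient for finite expected cost, but we do not claim that it is necessary for an individual model. Under mere continuity in $\theta$, Section 6.6 establishes only the existence of a suitable schedule, while the explicit schedules use (S$_1$). Hypoelliptic models and attainable boundaries are not covered. Finally, the constants in Lemma 1 were chosen for ease of proof and are conservative, and we have not studied numerical performance.

## APPENDIX: PROOF OF LEMMA 1

Unless stated otherwise, the gauge, $R$ and $q$ are evaluated at $y$. Constants $C$ depend only on $d$ and $\alpha$, and not on $\mu_0$ or $\varepsilon_0$. We fix $D$ first, then take $\mu_0$ large, and then $\varepsilon_0$ small.

*Rescaling.* Put

$$a_0=\frac{a(y)}\gamma,\qquad\bar a=\frac{a(x)}\gamma,\qquad\bar b=\frac{Rb(x)}\gamma,\qquad\bar q=\frac{R^2\{q(y)-q(x)\}}\gamma,$$

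and $\eta=(R/\rho)^\alpha\le\varepsilon_0^\alpha\kappa^{-2}$. On $\mathcal S$, (2) gives

$$\kappa^{-1}I\le a_0\le I,\qquad\|\bar a-a_0\|\le\eta|\xi|^\alpha,\qquad|\bar b|\le\eta,\qquad|\bar q|\le C\mu_0\varepsilon_0|\xi| .$$

For small $\varepsilon_0$ we also have $(2\kappa)^{-1}I\le\bar a\le2I$, and each of $q,\gamma,\kappa$ changes by a factor at most two between $x$ and $y$.

Let $F(\omega)=\omega^{1+\beta}/(1-\omega)$, $W=F(\omega)/u$ and $Z=a_0^{-1}\xi/u$. With gradients taken in $\xi$, we have $\nabla W=2F'\xi/u$. Differentiating (4) gives $K=(\gamma/R^2)B\psi$, where $B=B_1+B_2+B_3$ and

$$\begin{aligned}
B_1&=\partial_uW+\xi\cdot\nabla W/u=\{(Du+2|\xi|^2)F'-F\}/u^2,\\
B_2&=\tfrac12\nabla W\cdot\bar a\nabla W-\tfrac12\bar a:\nabla^2W=2(\xi\cdot\bar a\xi)(F'^2-uF'')/u^2-F'\operatorname{tr}\bar a/u,\\
B_3&=\tfrac12(\bar a-a_0):(ZZ^\top-a_0^{-1}/u)+Z\cdot(\bar a-a_0)\nabla W-\bar b\cdot(Z+\nabla W)+\bar q .
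\end{aligned}$$

*Positivity.* On $(0,1)$,

$$\omega F'\ge(1+\beta)F,\qquad F'\ge\omega^\beta,\qquad0\le F''\le C_1(F'/\omega+F'^2).$$

For the last inequality, use $F''\le C\omega^{\beta-1}$ when $\omega\le1/2$. When $\omega>1/2$, use $F''\le C(1-\omega)^{-3}$ and $F'\ge\frac12(1-\omega)^{-2}$.

Set $\Pi=\omega F'/u^2$ and $\Pi_1=|\xi|^2F'^2/u^2$. The first inequality above gives $\beta\Pi/2\le B_1\le2\Pi$. Since $u\le\omega/D\le1/D$, for $D\ge2C_1$ we have

$$\frac{\Pi_1}{2\kappa}-\frac{(4C_1+2d)\Pi}{D}\le B_2\le4\Pi_1 .$$

Fix $D$ so that $(4C_1+2d)/D\le\beta/8$.

Next use $\Pi\ge\omega^{1+\beta}/u^2\ge\omega^\beta$, together with $|\xi|^\alpha\le\omega^\beta$ and $|\xi|u\le\omega^{3/2}\le\omega^{1+\beta}$. Term by term, these give

$$|B_3|\le C(\eta\kappa^2+\mu_0\varepsilon_0)\Pi .$$

For small $\varepsilon_0$ the right side is at most $\beta\Pi/8$. Therefore

$$0<\beta\Pi/4+\Pi_1/(2\kappa)\le B\le C(\Pi+\Pi_1).\tag{17}$$

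*Domination.* If $\omega\le1/2$, then $F'\le C\omega^\beta$, so $B\le C\omega^{1+\beta}/u^2$. If $\omega>1/2$, then $F'\le CF^2$, so $B\le CF^4/u^2=CW^4u^2$. In both cases,

$$Be^{-W}\le Cu^{\beta-1}(1+|\xi|^2/u)^2 .$$

We also have

$$\begin{gathered}
\mathcal N_{\tau a(y)}(x-y)\le C\kappa^{d/2}(\gamma\tau)^{-d/2}e^{-|\xi|^2/(2u)},\\
g\ge C^{-1}q^\beta\tau^{\beta-1}e^{-q\tau/2}(\gamma\tau)^{-d/2}e^{-|\xi|^2/(4u)},\\
(\gamma/R^2)u^{\beta-1}=(\mu_0\kappa^\varpi)^{-\beta}q^\beta\tau^{\beta-1}.
\end{gathered}$$

Since $\varpi\beta\ge d/2$, these combine to give

$$\frac{Q_1}g\le C\mu_0^{-\beta}e^{-|\xi|^2/(8u)},\qquad\frac{Q_0}g\le C\kappa^{d/2}(q\tau)^{1-\beta}e^{-q\tau/2}e^{-|\xi|^2/(4u)}.$$

Taking $\mu_0$ and $C_0$ large proves (5).

*Derivatives.* The parameter enters $\log\psi$ only through $-\frac12\log\det a_0-\xi\cdot a_0^{-1}\xi/(2u)$, whose derivatives have the stated bound. The terms $B_1$ and $\bar q$ are free of $\theta$.

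Under (S$_k$), the derivatives of $a_0$, $a_0^{-1}$, $\bar a$, $\bar a-a_0$ and $\bar b$ obey the upper bounds used above, up to a factor $C\kappa^A$. The same estimates therefore give $|\partial^jB|\le C\kappa^A(\Pi+\Pi_1)$. By (17), this is at most $C\kappa^{A+1}B$, which yields the bound for $\log K$. Passing from $K$ to $H$ adds to $B$ a positive term free of $\theta$, so the bound also holds for $\log H$. □
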